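\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.6cm,right=3.6cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\title[Free polydendriform algebras]{Free polydendriform algebras:\\
A short proof through bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tree; Operad; Dendriform algebra; Free algebra; Bimodule.}
\subjclass[2010]{05E99, 05C05, 18D50.}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hilb}{\mathcal{H}}
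\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Sfr}{\mathfrak{s}}
\newcommand{\Tfr}{\mathfrak{t}}
\newcommand{\Dias}{\mathsf{Dias}}
\newcommand{\Dendr}{\mathsf{Dendr}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Min}{\mathbin{\downarrow}}
\newcommand{\Max}{\mathbin{\uparrow}}
\newcommand{\Lh}{{\leftharpoonup}}
\newcommand{\Rh}{{\rightharpoonup}}
\newcommand{\Ld}{\hookleftarrow}
\newcommand{\Rd}{\hookrightarrow}
\newcommand{\Leaf}{{\scriptstyle\square}}
\newcommand{\Node}{\mathsf{Y}}

\begin{document}

\begin{abstract}
    Giraudo's $\gamma$-polydendriform algebras have $2\gamma$ binary
    operations and reduce to Loday's dendriform algebras when
    $\gamma = 1$. Giraudo proved that the free object over one generator
    has a basis of binary trees with labeled edges, multiplied by
    explicit recursive rules. We give a short and self-contained proof
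    of this theorem. Every polydendriform algebra is a bimodule over an
    associative algebra built from it, and a splitting argument, adapted
    from Chapoton and Livernet, shows that for the free algebra this
    bimodule is free of rank one. The trees, their products, and the
    Hilbert series are read off from this fact. No relation has to be
    checked on trees, and neither Koszulity nor rewriting is used. The
    same argument describes free dendriform family algebras and free
    multiplicial algebras.
\end{abstract}

\maketitle

\begin{footnotesize}
    \tableofcontents
\end{footnotesize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
Many associative products in algebraic combinatorics, beginning with the
shuffle of words, are sums of two finer operations $\prec$ and $\succ$.
The identities satisfied by such pairs define the dendriform algebras of
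Loday~\cite{Lod01}. The free dendriform algebra over one generator has a
basis of planar binary trees, and its total product is that of the
Loday--Ronco Hopf algebra~\cite{LR98}.
\medskip

Giraudo~\cite{GirII} extended this picture to any integer
$\gamma \geq 0$. His $\gamma$-polydendriform operad $\Dendr_\gamma$ is
the Koszul dual of an operad of words $\Dias_\gamma$~\cite{GirI}, and its
algebras have operations $\prec_a$ and $\succ_a$ for
$1 \leq a \leq \gamma$. His study of this operad culminates in the
following result~\cite[Theorem~2.2.3]{GirII}: {\em the binary trees whose
internal edges are labeled on $\{1, \dots, \gamma\}$, with recursively
defined products, span the free $\gamma$-polydendriform algebra over one
generator.} His proof verifies the relations by induction on triples of
trees, shows that the tree with one node is a generator, and concludes by
comparing dimensions. The dimensions come from the Koszulity of
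$\Dias_\gamma$, proved in~\cite{GirI} by rewriting, and from the inversion
formula of Ginzburg and Kapranov~\cite{GK94}.
\medskip

More general theorems have appeared since. The polydendriform relations
are those of dendriform family algebras for the semigroup
$(\{1, \dots, \gamma\}, \min)$. Zhang, Gao, and Manchon~\cite{ZGM20}
constructed the free family algebras over any semigroup, and
Foissy~\cite{Foi20} did so over extended diassociative semigroups. These
works also start from trees with recursively defined products, so that
both the relations and the freeness have to be proved for them.
In~\cite{ZGM20}, the relations are again obtained by induction on triples
of trees. For $\gamma = 1$, there is also an approach by
Gr\"obner--Shirshov bases~\cite{CW10}.
\medskip

Our aim is to remove these verifications. We start from the free algebra
$\A$, given abstractly by its generator $g$ and its relations. The
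relations say that $\A$ is a bimodule over an associative algebra $\B$,
whose underlying space is the sum of the ground field and $\gamma$ copies
of $\A$. The universal property of $\A$ then provides an inverse to the
map
\begin{equation*}
    \B \otimes \B \to \A, \qquad u \otimes v \mapsto u \cdot g \cdot v.
\end{equation*}
No induction is involved up to this point. The isomorphism says that a
basis element of $\A$ is a root $g$ with two branches, each of which is
either empty or a smaller basis element with a label. This is the
definition of an edge-labeled binary tree, and the recursive products are
the formula for the product of $\B$.
\medskip

The ingredients of this proof have precedents. The splitting argument is
the one by which Chapoton and Livernet~\cite[Lemma~3.2 and
Theorem~3.3]{CL01} showed that a free pre-Lie algebra is a free right
module over the enveloping algebra of its Lie algebra. They use it to
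prove Koszulity, and they obtain their basis of rooted trees by a separate
induction. The link between dendriform algebras and bimodules belongs to
the theory of $\mathcal{O}$-operators~\cite{Uch08,BGN10}. For families, the
product of $\B$ comes from~\cite{ZGM20} (see also~\cite{Agu20}), and the
bimodule structure is described by Das~\cite[Section~2.1]{Das22}. Our two
lemmas are forms of these known facts, and we prove them in full. Our
contribution is to apply the splitting argument to this bimodule, and to
observe that it yields the whole theorem. We do not know of an earlier
proof along these lines, even for $\gamma = 1$.
\medskip

The text has three sections. Section~\ref{sec:prelim} recalls the
definition of $\Dendr_\gamma$ and derives from it the two presentations
of~\cite{GirII} (Propositions~\ref{prop:first} and~\ref{prop:second}), so
that nothing from that paper needs to be assumed. A reader who takes
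Relations~\eqref{eq:R1}--\eqref{eq:R3} as the definition may skip it.
Section~\ref{sec:free} contains the entire proof: the freeness of the
bimodule (Proposition~\ref{prop:bimodule}), followed by the main theorem
(Theorem~\ref{thm:main}). Section~\ref{sec:further} applies the argument
to dendriform family algebras (Theorem~\ref{thm:family}) and to
multiplicial algebras (Theorem~\ref{thm:dup}).
\bigskip

{\it Notations and general conventions.}
The ground field $\K$ has arbitrary characteristic. Operads are
nonsymmetric, and $\Free(\Gen)$ is the free operad over $\Gen$. We fix an
integer $\gamma \geq 0$ and set $[\gamma] := \{1, \dots, \gamma\}$. As
in~\cite{GirII}, $a \Min b$ and $a \Max b$ are the minimum and the maximum
of $a$ and $b$, and $a \Min \infty = \infty \Min a = a$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: the polydendriform operad and its relations}
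\label{sec:prelim}
We compute here the relations of $\Dendr_\gamma$ from the composition of
words in $\Dias_\gamma$.

\subsection{Definition by Koszul duality}
The operad $\Dias_\gamma$ is spanned by the words on $\{0\} \cup [\gamma]$
having exactly one letter $0$. The arity of a word is its length, and
$u \circ_i v$ is obtained from $u$ by substituting the word
$(u_i \Max v_1) \dots (u_i \Max v_m)$ for the letter $u_i$, where $m$ is
the length of $v$. Let $\Gen := \{\Lh_a, \Rh_a : a \in [\gamma]\}$ be a
set of binary generators. Sending $\Lh_a$ to the word $0a$ and $\Rh_a$ to
the word $a0$ gives an evaluation map
\begin{equation}
    \ev : \Free(\Gen)(3) \to \Dias_\gamma(3),
\end{equation}
whose kernel is the space of quadratic relations of $\Dias_\gamma$.
\medskip

The space $\Free(\Gen)(3)$ has a basis of monomials $\mu \circ_i \nu$,
with $\mu, \nu \in \Gen$ and $i \in \{1, 2\}$. The {\em sign} of such a
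monomial is $+1$ if $i = 1$ and $-1$ if $i = 2$. Let
$\langle -, - \rangle$ be the nondegenerate symmetric form for which
distinct monomials are orthogonal and each monomial pairs with itself to
its sign. The {\em $\gamma$-polydendriform operad} is the Koszul dual of
$\Dias_\gamma$, that is, the operad $\Dendr_\gamma$ with generators $\Gen$
and space of relations $\Rel := (\ker \ev)^\perp$. Its algebras are the
{\em $\gamma$-polydendriform algebras}.

\subsection{Two presentations}
For $c, d \in [\gamma]$ and $e := c \Max d$, the monomials evaluate to the
following words:
\begin{equation} \label{eq:table}
    \begin{aligned}
        \Lh_c \circ_1 \Rh_d & \mapsto d0c, \qquad &
        \Rh_c \circ_2 \Lh_d & \mapsto c0d, \\
        \Lh_c \circ_1 \Lh_d & \mapsto 0dc, &
        \Lh_c \circ_2 \Lh_d & \mapsto 0ce, \qquad &
        \Lh_c \circ_2 \Rh_d & \mapsto 0ec, \\
        \Rh_c \circ_1 \Lh_d & \mapsto ce0, &
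        \Rh_c \circ_1 \Rh_d & \mapsto ec0, &
        \Rh_c \circ_2 \Rh_d & \mapsto cd0.
    \end{aligned}
\end{equation}
For any word $w$ of $\Dias_\gamma(3)$, let $r_w$ be the signed sum of the
monomials that evaluate to $w$.

\begin{Proposition} \label{prop:first}
    The elements $r_w$ form a basis of $\Rel$. They are
    \begin{subequations}
    \begin{align}
        r_{a0b} & = \Lh_b \circ_1 \Rh_a - \Rh_a \circ_2 \Lh_b,
            && a, b \in [\gamma], \\
        r_{0ba} & = \Lh_a \circ_1 \Lh_b - \Lh_a \circ_2 \Rh_b,
            && a < b \in [\gamma], \\
        r_{ab0} & = \Rh_a \circ_1 \Lh_b - \Rh_a \circ_2 \Rh_b,
            && a < b \in [\gamma], \\
        r_{0ab} & = \Lh_b \circ_1 \Lh_a - \Lh_a \circ_2 \Lh_b,
            && a < b \in [\gamma], \label{eq:fourth} \\
        r_{ba0} & = \Rh_a \circ_1 \Rh_b - \Rh_b \circ_2 \Rh_a,
            && a < b \in [\gamma], \label{eq:fifth} \\
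        r_{0aa} & = \Lh_a \circ_1 \Lh_a - \textstyle\sum_{d \in [a]}
            (\Lh_a \circ_2 \Lh_d + \Lh_a \circ_2 \Rh_d),
            && a \in [\gamma], \\
        r_{aa0} & = \textstyle\sum_{d \in [a]}
            (\Rh_a \circ_1 \Lh_d + \Rh_a \circ_1 \Rh_d)
            - \Rh_a \circ_2 \Rh_a,
            && a \in [\gamma].
    \end{align}
    \end{subequations}
\end{Proposition}
\begin{proof}
    For any $f \in \Free(\Gen)(3)$, the scalar $\langle r_w, f \rangle$
    is the coefficient of $w$ in $\ev(f)$. Thus $\ker \ev$ is the
    annihilator of the $r_w$, and by nondegeneracy the $r_w$ span $\Rel$.
    The formulas are read from~\eqref{eq:table}. The $r_w$ are nonzero
    and have disjoint supports, so they are linearly independent.
\end{proof}

This is~\cite[Theorem~2.1.1]{GirII}, up to a misprint there in the indices
of~\eqref{eq:fourth} and~\eqref{eq:fifth}; both relations appear in the
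above form in~\cite[Theorem~4.2.1]{GirII}. The second
presentation~\cite[Theorem~2.1.4]{GirII} uses the generators
${\prec_a} := \sum_{c \in [a]} \Lh_c$ and
${\succ_a} := \sum_{c \in [a]} \Rh_c$, which form another basis of
$\Free(\Gen)(2)$.

\begin{Proposition} \label{prop:second}
    A $\gamma$-polydendriform algebra is the same as a vector space with
    bilinear operations $\prec_a$ and $\succ_a$, $a \in [\gamma]$, such
    that, for all $a, b \in [\gamma]$ and all elements $x$, $y$, $z$,
    \begin{subequations}
    \begin{align}
        (x \succ_a y) \prec_b z & = x \succ_a (y \prec_b z),
            \label{eq:R1} \\
        (x \prec_a y) \prec_b z
            & = x \prec_{a \Min b} (y \prec_b z + y \succ_a z),
            \label{eq:R2} \\
        (x \prec_b y + x \succ_a y) \succ_{a \Min b} z
            & = x \succ_a (y \succ_b z).
            \label{eq:R3}
    \end{align}
    \end{subequations}
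\end{Proposition}
\begin{proof}
    By unitriangularity, $\Rel$ is also spanned by the sums of
    $r_{a'0b'}$, of $r_{0a'b'}$, and of $r_{a'b'0}$ over
    $(a', b') \in [a] \times [b]$, for $a, b \in [\gamma]$. Since
    $c \Max d \leq k$ means that $c \leq k$ and $d \leq k$,
    \eqref{eq:table} shows that these three sums are respectively
    \begin{gather*}
        {\prec_b} \circ_1 {\succ_a} - {\succ_a} \circ_2 {\prec_b}, \\
        {\prec_b} \circ_1 {\prec_a}
            - {\prec_{a \Min b}} \circ_2 {\prec_b}
            - {\prec_{a \Min b}} \circ_2 {\succ_a}, \\
        {\succ_{a \Min b}} \circ_1 {\prec_b}
            + {\succ_{a \Min b}} \circ_1 {\succ_a}
            - {\succ_a} \circ_2 {\succ_b}.
    \end{gather*}
    They encode \eqref{eq:R1}, \eqref{eq:R2}, and~\eqref{eq:R3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free polydendriform algebras} \label{sec:free}
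This section relies only on Relations~\eqref{eq:R1}--\eqref{eq:R3}. We
first describe the free algebra as a bimodule, and then translate this
description into trees.

\subsection{Polydendriform algebras as bimodules}

\subsubsection{The associated algebra}
Let $\A$ be a $\gamma$-polydendriform algebra. Set
\begin{equation} \label{eq:B}
    \B := \K 1 \oplus P_1(\A) \oplus \dots \oplus P_\gamma(\A),
\end{equation}
where $P_a(\A)$ is a copy of the vector space $\A$ and $P_a(x)$ is the
copy of $x \in \A$. Define a left and a right action of $\B$ on $\A$, and
a product on $\B$, by
\begin{gather}
    P_a(x) \cdot y := x \succ_a y, \qquad x \cdot P_b(y) := x \prec_b y,
        \label{eq:actions} \\
    P_a(x) P_b(y) := P_{a \Min b}(x \prec_b y + x \succ_a y),
        \label{eq:product}
\end{gather}
where $1$ acts as the identity on both sides and is the unit of the
product.

\begin{Lemma} \label{lem:algebra}
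    The algebra $\B$ is associative and $\A$ is a $\B$-bimodule.
\end{Lemma}
\begin{proof}
    All the required identities are trivial when an argument is $1$. Let
    $u := P_a(x)$, $v := P_b(y)$, and $w := P_c(z)$.
    Relations~\eqref{eq:R1}--\eqref{eq:R3} are precisely the bimodule
    identities
    \begin{equation*}
        (u \cdot y) \cdot w = u \cdot (y \cdot w), \qquad
        (x \cdot v) \cdot w = x \cdot (vw), \qquad
        (uv) \cdot z = u \cdot (v \cdot z).
    \end{equation*}
    Adding them, we obtain
    \begin{align*}
        (uv)w
        & = P_{a \Min b \Min c}
            \big((x \cdot v + u \cdot y) \cdot w + (uv) \cdot z\big) \\
        & = P_{a \Min b \Min c}
            \big(x \cdot (vw) + u \cdot (y \cdot w + v \cdot z)\big)
        = u(vw). \qedhere
    \end{align*}
\end{proof}

\begin{Lemma} \label{lem:lift}
    Let $\pi : \M \to \A$ be a morphism of $\B$-bimodules. The operations
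    \begin{equation} \label{eq:lift}
        m \prec_a n := m \cdot P_a(\pi n), \qquad
        m \succ_a n := P_a(\pi m) \cdot n
    \end{equation}
    make $\M$ a $\gamma$-polydendriform algebra and $\pi$ a morphism of
    such algebras.
\end{Lemma}
\begin{proof}
    We have $\pi(m \prec_a n) = \pi m \cdot P_a(\pi n) =
    \pi m \prec_a \pi n$ and $\pi(m \succ_a n) = P_a(\pi m) \cdot \pi n =
    \pi m \succ_a \pi n$. Hence, by~\eqref{eq:product},
    \begin{equation*}
        P_a(\pi m) P_b(\pi n) =
        P_{a \Min b}\big(\pi(m \prec_b n + m \succ_a n)\big).
    \end{equation*}
    Letting both sides act on $\M$ from the right gives~\eqref{eq:R2},
    and from the left gives~\eqref{eq:R3}. Relation~\eqref{eq:R1} holds
    because the left and right actions on $\M$ commute.
\end{proof}

\subsubsection{The bimodule of the free algebra}
From now on, $\A$ is the free $\gamma$-polydendriform algebra over one
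generator $g$, that is, the span of the formal expressions in $g$ modulo
\eqref{eq:R1}--\eqref{eq:R3}. We regard $\B \otimes \B$ as a $\B$-bimodule
by $u' \cdot (u \otimes v) \cdot v' := u'u \otimes vv'$.

\begin{Proposition} \label{prop:bimodule}
    The map $\pi : \B \otimes \B \to \A$ defined by
    $\pi(u \otimes v) := u \cdot g \cdot v$ is an isomorphism of
    $\B$-bimodules.
\end{Proposition}
\begin{proof}
    Since $\pi$ is a bimodule morphism, Lemma~\ref{lem:lift} makes
    $\B \otimes \B$ a $\gamma$-polydendriform algebra. As $\A$ is free,
    there is a morphism of $\gamma$-polydendriform algebras
    $\sigma : \A \to \B \otimes \B$ with $\sigma(g) = 1 \otimes 1$. The
    endomorphism $\pi\sigma$ of $\A$ fixes $g$, so $\pi\sigma = \id$. It
    follows that $\sigma$ is also a bimodule morphism:
    \begin{align*}
        \sigma(x \cdot P_a(y)) & = \sigma x \prec_a \sigma y
            = \sigma x \cdot P_a(\pi\sigma y) = \sigma x \cdot P_a(y), \\
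        \sigma(P_a(x) \cdot y) & = \sigma x \succ_a \sigma y
            = P_a(\pi\sigma x) \cdot \sigma y = P_a(x) \cdot \sigma y.
    \end{align*}
    Therefore $\sigma\pi(u \otimes v) = u \cdot \sigma(g) \cdot v =
    u \otimes v$, and $\sigma$ is the inverse of $\pi$.
\end{proof}

\subsection{Realization on trees}

\subsubsection{Edge valued binary trees}
A {\em $\gamma$-edge valued binary tree}, or {\em tree} for short, is a
planar binary tree with at least one internal node in which each edge
joining two internal nodes has a label in $[\gamma]$. Its {\em degree} is
its number of internal nodes. We denote a leaf by $\Leaf$ and give the
label $\infty$ to the edges ending at leaves. Each tree is then uniquely of
the form $\Tfr_1 \vee_{p, q} \Tfr_2$, where $\Tfr_1$ and $\Tfr_2$ are
trees or leaves, attached to the root by a left edge labeled $p$ and a
right edge labeled $q$. The only tree of degree one is
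$\Node := \Leaf \vee_{\infty, \infty} \Leaf$.
\medskip

Let $\F$ be the vector space with the trees as a basis, and extend
$\vee_{p, q}$ bilinearly. Giraudo's operations on $\F$ are defined, for
$a \in [\gamma]$ and any tree $\Sfr$, by
\begin{subequations}
\begin{align}
    (\Tfr_1 \vee_{p, q} \Tfr_2) \prec_a \Sfr
        & := \Tfr_1 \vee_{p,\, q \Min a}
        (\Tfr_2 \prec_a \Sfr + \Tfr_2 \succ_q \Sfr),
        \label{eq:left} \\
    \Sfr \succ_a (\Tfr_1 \vee_{p, q} \Tfr_2)
        & := (\Sfr \prec_p \Tfr_1 + \Sfr \succ_a \Tfr_1)
        \vee_{a \Min p,\, q} \Tfr_2,
        \label{eq:right}
\end{align}
\end{subequations}
with the initial conditions, for $b \in [\gamma] \cup \{\infty\}$,
\begin{equation} \label{eq:initial}
    \Sfr \prec_b \Leaf := \Sfr, \qquad \Leaf \succ_b \Sfr := \Sfr, \qquad
    \Leaf \prec_b \Sfr := 0, \qquad \Sfr \succ_b \Leaf := 0.
\end{equation}

\subsubsection{The main theorem}

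\begin{Theorem} \label{thm:main}
    For any integer $\gamma \geq 0$, the space $\F$ with the operations
    \eqref{eq:left} and~\eqref{eq:right} is a $\gamma$-polydendriform
    algebra, and it is free over the generator $\Node$.
\end{Theorem}
\begin{proof}
    Define a linear map $\phi : \F \to \A$ recursively by
    \begin{equation*}
        \phi(\Tfr_1 \vee_{p, q} \Tfr_2) :=
        \beta_p(\Tfr_1) \cdot g \cdot \beta_q(\Tfr_2),
        \qquad
        \beta_\infty(\Leaf) := 1,
        \qquad
        \beta_a(\Tfr) := P_a(\phi \Tfr).
    \end{equation*}
    Since $\phi(\Node) = g$, it suffices to show that $\phi$ is bijective
    and respects the operations.
    \smallskip

    The relations are homogeneous, so $\A$ is graded by the number of
    occurrences of $g$. Give degree $0$ to $1 \in \B$, and give $P_a(x)$
    the degree of $x$. By Proposition~\ref{prop:bimodule}, $\pi$ restricts
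    to isomorphisms
    \begin{equation} \label{eq:graded}
        \bigoplus_{i + j = n - 1} \B(i) \otimes \B(j) \simeq \A(n),
        \qquad n \geq 1.
    \end{equation}
    Suppose that $\phi$ sends the trees of degree $k$ to a basis of
    $\A(k)$ for all $k < n$. By~\eqref{eq:B}, $1$ and the
    $\beta_a(\Tfr)$, with $a \in [\gamma]$ and $\Tfr$ of degree less than
    $n$, form a basis of $\B(0) \oplus \dots \oplus \B(n - 1)$.
    By~\eqref{eq:graded}, $\phi$ then sends the trees of degree $n$ to a
    basis of $\A(n)$. So $\phi$ is bijective.
    \smallskip

    We now compare the operations, by induction on the total degree of the
    two operands. Let $\Tfr = \Tfr_1 \vee_{p, q} \Tfr_2$ and $\Sfr$ be
    trees. We have
    \begin{align*}
        \beta_q(\Tfr_2) \beta_a(\Sfr)
            & = \beta_{q \Min a}
            (\Tfr_2 \prec_a \Sfr + \Tfr_2 \succ_q \Sfr), \\
        \beta_a(\Sfr) \beta_p(\Tfr_1)
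            & = \beta_{a \Min p}
            (\Sfr \prec_p \Tfr_1 + \Sfr \succ_a \Tfr_1).
    \end{align*}
    Indeed, if the subtree $\Tfr_i$ involved is a leaf, both sides equal
    $\beta_a(\Sfr)$ by~\eqref{eq:initial}. Otherwise, the identity
    is~\eqref{eq:product} combined with the induction hypothesis. Hence,
    by \eqref{eq:left} and~\eqref{eq:right},
    \begin{align*}
        \phi\Tfr \prec_a \phi\Sfr
            & = \beta_p(\Tfr_1) \cdot g \cdot
            \big(\beta_q(\Tfr_2) \beta_a(\Sfr)\big)
            = \phi(\Tfr \prec_a \Sfr), \\
        \phi\Sfr \succ_a \phi\Tfr
            & = \big(\beta_a(\Sfr) \beta_p(\Tfr_1)\big)
            \cdot g \cdot \beta_q(\Tfr_2)
            = \phi(\Sfr \succ_a \Tfr). \qedhere
    \end{align*}
\end{proof}

\subsubsection{Dimensions}
The component of arity $n$ of a nonsymmetric operad is the component of
degree $n$ of its free algebra over one generator. Thus \eqref{eq:B}
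and~\eqref{eq:graded} show that the Hilbert series $\Hilb(t)$ of
$\Dendr_\gamma$ satisfies
\begin{equation}
    \Hilb(t) = t \, \big(1 + \gamma \Hilb(t)\big)^2.
\end{equation}
Since a tree of degree $n$ has $n - 1$ edges labeled on $[\gamma]$, we also
get
\begin{equation}
    \dim \Dendr_\gamma(n) = \frac{\gamma^{n - 1}}{n + 1} \binom{2n}{n},
    \qquad n \geq 1.
\end{equation}
This recovers~\cite[Proposition~2.1.2]{GirII}, which is an input of the
original proof of the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two further applications} \label{sec:further}
We close with two other known descriptions of free objects that follow from
the same argument.

\subsection{Dendriform family algebras}
Let $\Omega$ be a semigroup, not necessarily commutative, whose product we
denote by $\Min$, and adjoin to it a new unit $\infty$. A {\em dendriform
family algebra} over $\Omega$ is a vector space with operations $\prec_a$
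and $\succ_a$, $a \in \Omega$, satisfying \eqref{eq:R1}--\eqref{eq:R3}. For
a set $X$, let $\F(X, \Omega)$ be the span of the trees with internal edges
labeled on $\Omega$ and internal nodes labeled on $X$. Its operations are
given by \eqref{eq:left}, \eqref{eq:right}, and~\eqref{eq:initial}, where
the root keeps its label. The next result is due to Zhang, Gao, and
Manchon~\cite{ZGM20}.

\begin{Theorem} \label{thm:family}
    The space $\F(X, \Omega)$ is the free dendriform family algebra over
    $\Omega$ generated by the trees of degree one.
\end{Theorem}
\begin{proof}
    Section~\ref{sec:free} uses no property of $\Min$ other than
    associativity, so both lemmas hold with
    $\B := \K 1 \oplus \bigoplus_{a \in \Omega} P_a(\A)$. Let $\A$ be free
    over $X$. The proof of Proposition~\ref{prop:bimodule}, with
    $\sigma(g) := 1 \otimes g \otimes 1$ for all $g \in X$, shows that
    $u \otimes g \otimes v \mapsto u \cdot g \cdot v$ is an isomorphism
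    from $\B \otimes \K X \otimes \B$ to $\A$. The proof of
    Theorem~\ref{thm:main} then applies, with $g$ standing for the label
    of the root.
\end{proof}

\subsection{Multiplicial algebras}
A {\em $\gamma$-multiplicial algebra}~\cite[Section~4.1]{GirII} is a vector
space with operations $\Ld_a$ and $\Rd_a$, $a \in [\gamma]$, satisfying
\begin{subequations}
\begin{align}
    (x \Rd_a y) \Ld_b z & = x \Rd_a (y \Ld_b z), \label{eq:D1} \\
    (x \Ld_a y) \Ld_b z & = x \Ld_{a \Min b} (y \Ld_b z), \label{eq:D2} \\
    (x \Rd_a y) \Rd_{a \Min b} z & = x \Rd_a (y \Rd_b z). \label{eq:D3}
\end{align}
\end{subequations}
On $\F$, set $\Leaf \Ld_a \Sfr := \Sfr$, $\Sfr \Rd_a \Leaf := \Sfr$, and
\begin{equation} \label{eq:graft}
    \begin{aligned}
        (\Tfr_1 \vee_{p, q} \Tfr_2) \Ld_a \Sfr
            & := \Tfr_1 \vee_{p,\, q \Min a} (\Tfr_2 \Ld_a \Sfr), \\
        \Sfr \Rd_a (\Tfr_1 \vee_{p, q} \Tfr_2)
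            & := (\Sfr \Rd_a \Tfr_1) \vee_{a \Min p,\, q} \Tfr_2.
    \end{aligned}
\end{equation}
These operations graft $\Sfr$ on the rightmost or the leftmost leaf of the
other tree, and replace each label on the path from the root to that leaf by
its minimum with $a$. They are the grafting operations described
in~\cite[Section~4.1.2]{GirII}, and the next result
is~\cite[Theorem~4.1.6]{GirII}.

\begin{Theorem} \label{thm:dup}
    For any integer $\gamma \geq 0$, the space $\F$ with the
    operations~\eqref{eq:graft} is the free $\gamma$-multiplicial algebra
    over the generator $\Node$.
\end{Theorem}
\begin{proof}
    Let $\A$ be the free $\gamma$-multiplicial algebra over $g$. The
    space~\eqref{eq:B} acts on $\A$ by $P_a(x) \cdot y := x \Rd_a y$ and
    $x \cdot P_b(y) := x \Ld_b y$. We give it two products with unit $1$,
    and call the resulting algebras $\B^\ell$ and $\B^r$:
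    \begin{align*}
        P_a(x) P_b(y) & := P_{a \Min b}(x \Rd_a y)
            \quad \text{in } \B^\ell, \\
        P_a(x) P_b(y) & := P_{a \Min b}(x \Ld_b y)
            \quad \text{in } \B^r.
    \end{align*}
    Take $u$, $v$, and $w$ as in Lemma~\ref{lem:algebra}.
    Relation~\eqref{eq:D3} reads $(uv) \cdot z = u \cdot (v \cdot z)$,
    with the product of $\B^\ell$, and applying $P_{a \Min b \Min c}$
    gives $(uv)w = u(vw)$ in $\B^\ell$. Relation~\eqref{eq:D2} reads
    $(x \cdot v) \cdot w = x \cdot (vw)$, with the product of $\B^r$, and
    gives the associativity of $\B^r$ in the same way. By~\eqref{eq:D1},
    $\A$ is a $(\B^\ell, \B^r)$-bimodule.
    \smallskip

    Let $\pi : \B^\ell \otimes \B^r \to \A$ be the bimodule morphism
    sending $1 \otimes 1$ to $g$, and define $\Ld_a$ and $\Rd_a$ on
    $\B^\ell \otimes \B^r$ by the two formulas~\eqref{eq:lift}. Then $\pi$
    respects these operations, so $P_a(\pi m) P_b(\pi n)$ equals
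    $P_{a \Min b}(\pi(m \Ld_b n))$ in $\B^r$ and
    $P_{a \Min b}(\pi(m \Rd_a n))$ in $\B^\ell$. This gives \eqref{eq:D2}
    and~\eqref{eq:D3} in $\B^\ell \otimes \B^r$, and~\eqref{eq:D1} holds
    because the actions commute. The proof of
    Proposition~\ref{prop:bimodule} now shows that $\pi$ is bijective. The
    proof of Theorem~\ref{thm:main} applies as well, its two product
    identities becoming
    $\beta_q(\Tfr_2) \beta_a(\Sfr) = \beta_{q \Min a}(\Tfr_2 \Ld_a \Sfr)$
    in $\B^r$ and
    $\beta_a(\Sfr) \beta_p(\Tfr_1) = \beta_{a \Min p}(\Sfr \Rd_a \Tfr_1)$
    in $\B^\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
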